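# Sharp dissipation without variational interpolants: a short existence proof for the visco-elastic Mullins–Sekerka system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Garcke and Haselböck proved that a visco-elastic Mullins–Sekerka system with contact angle has varifold solutions satisfying a sharp energy-dissipation inequality. We give a short, self-contained proof. We replace the squared distance in the minimizing movement scheme by a power $p$ close to $1$, and we read off the time step from the minimizer. Each step then solves the implicit Euler equations exactly, and comparison with the previous step gives the dissipation with constant $1/p$ instead of $1/2$. De Giorgi's variational interpolants are not needed. The conclusion is also stronger: one potential both drives the interface and satisfies the Gibbs–Thomson law.

## 1. Introduction

### Known results

Luckhaus and Sturzenhecker [LS] constructed weak solutions of the Mullins–Sekerka flow by minimizing movements, assuming that no perimeter is lost in the limit. Röger [Rö] removed this assumption. Neither paper gives the sharp dissipation inequality. Chen [Ch] obtained a dissipation inequality from the Cahn–Hilliard equation, in a weaker formulation with a modified varifold in the Gibbs–Thomson law. Hensel and Stinson [HS] obtained the sharp inequality together with a contact angle.

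Following [HS], Abels, Garcke and Haselböck treated the visco-elastic system in dimensions $2$ and $3$ [AGH, Theorem 1.2]. To our knowledge, theirs is the only proof of that theorem.

The difficulty is a factor of two. A minimizer $z$ of $F(z)+|z-z^-|^2/(2\tau)$ satisfies
$$F(z)+\tfrac12\,|z-z^-|^2/\tau\le F(z^-),$$
which accounts for only half of the dissipation. The papers [CL, HS, AGH] recover the other half with De Giorgi's variational interpolants [AGS, MR]. This requires solving a minimization problem at every intermediate time, selecting the minimizers measurably, and differentiating the minimal value. One must then take limits in two families of approximations. In [HS, AGH] the result has two potentials, which are not identified with each other.

### What is new

Minimize $F(z)+|z-z^-|^p/(p\varepsilon)$ instead, and afterwards *define* $\tau=\varepsilon|z-z^-|^{2-p}$. The Euler–Lagrange equation and the comparison with $z^-$ become
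$$\frac{z-z^-}{\tau}=-\nabla F(z),\qquad F(z)+\frac1p\,\frac{|z-z^-|^2}{\tau}\le F(z^-).$$
This is still an implicit Euler step, but the loss disappears as $p\downarrow1$. A small shift in the penalty keeps the time steps from accumulating (Lemma 4).

This proves all of [AGH, Theorem 1.2], with a single potential and in every dimension $d\ge2$. The table shows what is removed. The first two rows come from the new scheme, and the others are standard shortcuts.

| In [AGH] | Here |
|---|---|
| Variational interpolants, measurable selection, derivative of the minimal value | Comparison with the previous step |
| Two discrete velocities for each unknown | One |
| Schauder estimates for the volume multiplier | A finite cover |
| Time-translation estimates and Aubin–Lions–Simon | Arzelà–Ascoli |
| Helly's theorem and slicing of space-time measures | One weak-* limit |
| A semicontinuity theorem for varying norms | Weak semicontinuity in $L^2$ |

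No result of [AGH] or [HS] is used. Section 6 also recovers the conditional theorem of [AGH] on $BV$ solutions.

### Related ideas

Building a descent path first and assigning time afterwards is an old idea for curves of maximal slope; see [MST]. Shimoyama [Sh] shows, under convexity assumptions, that gradient flows with different exponents are reparametrizations of each other. The schemes of [JST, St] avoid variational interpolants by adding the slope to the incremental functional, and they need convexity or regularity hypotheses on the energy.

From [AGH] we keep two ideas: moving the displacement together with the interface, and testing the elasticity equation to get strong $H^2$ convergence. The volume correction by an auxiliary vector field is classical; compare [Ch, HS].

## 2. Setting and statement

Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a bounded smooth domain with inner unit normal $n$. Fix $c_0>0$ and $\beta=\cos\alpha$, where $\alpha\in(0,\pi/2]$. Integrals without a domain or measure are over $\Omega$. Boundary integrals use traces and $\mathcal H^{d-1}$.

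**Elasticity.** For $i=0,1$, let $\mathbb C(i)$ and $\mathbb C_\nu(i)$ be self-adjoint positive definite operators on symmetric matrices, and let $\mathcal T(i)$ be a symmetric matrix. With $(\nabla u)_{ij}=\partial_ju_i$ and $e(u)=\frac12(\nabla u+\nabla u^T)$, put
$$\sigma=\mathbb C(\chi)\big(e(u)-\mathcal T(\chi)\big),\qquad W=\tfrac12\,\sigma:\big(e(u)-\mathcal T(\chi)\big),\qquad \|\varphi\|_\chi^2=\int \mathbb C_\nu(\chi)e(\varphi):e(\varphi).$$
Let $H^1_\perp$ be the orthogonal complement of the infinitesimal rigid motions in $H^1(\Omega;\mathbb R^d)$, and let $X=H^1_\perp\cap H^2$. By Korn's inequality, $\|\cdot\|_\chi$ is equivalent to the $H^1$ norm on $H^1_\perp$, uniformly in $\chi$.

**Potentials.** Let $H^1_{(0)}$ be the space of mean-zero $H^1$ functions with norm $\|\nabla\cdot\|_{L^2}$. Its dual is $H^{-1}_{(0)}$, with norm $\|\cdot\|_{-1}$. Define $\langle\Delta_Nw,\zeta\rangle=-\int\nabla w\cdot\nabla\zeta$. Then $\Delta_N:H^1_{(0)}\to H^{-1}_{(0)}$ is an isometric isomorphism.

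**Varifolds.** An oriented varifold is a finite positive measure $\mu$ on $Z=\overline\Omega\times\mathbb S^{d-1}$. Its projection to $\overline\Omega$ is $|\mu|$, and its first variation is
$$\delta\mu(B)=\int_Z(I-s\otimes s):\nabla B(x)\,d\mu(x,s).$$
We use test fields in $\mathcal B=\{B\in C^2(\overline\Omega;\mathbb R^d):B\cdot n=0\text{ on }\partial\Omega\}$. For $\chi\in BV(\Omega;\{0,1\})$ and $g:\partial\Omega\to[0,1]$, set
$$V[\chi]=|D\chi|\otimes\delta_{D\chi/|D\chi|},\qquad U[g]=g\,\mathcal H^{d-1}\llcorner\partial\Omega\otimes\delta_n,\qquad \mu[\chi]=c_0V[\chi]+c_0\beta\,U[\chi].$$

**Energy.** Define
$$\mathcal F(\mu,\chi,u)=|\mu|(\overline\Omega)+\int\big(W+\tfrac12|\nabla^2u|^2\big),\qquad F(\chi,u)=\mathcal F(\mu[\chi],\chi,u)\ge0 .$$
For a symmetric matrix field $S\in L^2$, the bulk terms of the Gibbs–Thomson law are
$$R(\chi,u,S;B)=\int\Big[\big(W+\tfrac12|\nabla^2u|^2\big)\operatorname{div}B-\sigma:(\nabla u\nabla B)-\nabla^2u:N-S:\nabla(\nabla u\,B)\Big],$$
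where, summing over repeated indices,
$$N_{ijk}=\partial_{lk}u_i\,\partial_jB_l+\partial_{jl}u_i\,\partial_kB_l+\partial_lu_i\,\partial_{jk}B_l .$$

**Theorem 1.** *Let $T>0$, $\chi_0\in BV(\Omega;\{0,1\})$ and $u_0\in X$, and put $F_0=F(\chi_0,u_0)$. There exist measurable $\chi$ and $u$, a potential $w\in L^2(0,T;H^1(\Omega))$, and oriented varifolds $\mu_t$ with the following properties, where $S=\mathbb C_\nu(\chi)e(\partial_tu)$.*

**(i)** *$\chi\in L^\infty_{w^*}(0,T;BV(\Omega;\{0,1\}))\cap H^1(0,T;H^{-1}_{(0)})$ and $u\in H^1(0,T;H^1_\perp)\cap L^\infty(0,T;H^2)$.*

**(ii)** *$\chi(0)=\chi_0$ and $u(0)=u_0$.*

**(iii)** *For a.e. $t$, $\mu_t=c_0\mu_t^\Omega+c_0\beta\,\mu_t^{\partial\Omega}$. Here $\mu^\Omega_t=|\mu^\Omega_t|\otimes(\mu^\Omega_{t,x})_{x\in\overline\Omega}$ with probability measures $\mu^\Omega_{t,x}$, and $\mu_t^{\partial\Omega}=U[g_t]$ with $g\in L^\infty((0,T)\times\partial\Omega;[0,1])$.*

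**(iv)** *For a.e. $t$ and all $\xi\in C^1(\overline\Omega;\mathbb R^d)$,*
$$\int_Z\xi\cdot s\,d\mu_t^\Omega=\int_\Omega\xi\cdot dD\chi(t)+\int_{\partial\Omega}(\chi(t)-g_t)\,\xi\cdot n ,$$
*and $\chi(t)\,\mathcal H^{d-1}\llcorner\partial\Omega\le|\mu_t^\Omega|\llcorner\partial\Omega+|\mu_t^{\partial\Omega}|$.*

**(v)** *For a.e. $t$ and all $B\in\mathcal B$,*
$$\delta\mu_t(B)+R(\chi,u,S;B)=\int\chi\operatorname{div}(wB).$$

**(vi)** *$\int\chi(t)=\int\chi_0$ for all $t$, and $\partial_t\chi=\Delta_Nw$. Thus, for all $\zeta\in H^1(0,T;H^1)$ with $\zeta(T)=0$,*
$$\int_0^T\!\!\int(\chi\,\partial_t\zeta-\nabla w\cdot\nabla\zeta)=-\int\chi_0\,\zeta(0).$$

**(vii)** *For all $\varphi\in L^2(0,T;H^2)$,*
$$\int_0^T\!\!\int\big[(S+\sigma):e(\varphi)+\nabla^2u:\nabla^2\varphi\big]=0 .$$

**(viii)** *Let $E(t)=\mathcal F(\mu_t,\chi(t),u(t))$ for $t>0$, and $E(0)=F_0$. For all $a\le b$ in a subset of $[0,T]$ that has full measure and contains $0$,*
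$$E(b)+\int_a^b\Big(\|\nabla w\|_{L^2}^2+\|\partial_tu\|_{\chi(t)}^2\Big)dt\le E(a)\le F_0 .$$

**(ix)** *The function $t\mapsto|\mu_t|(\overline\Omega)$ is measurable.*

These items contain items (1)–(9) of [AGH, Theorem 1.2], in the same order:

- The two compatibility identities there are the cases $\xi\cdot n=0$ and $\xi\cdot n=\cos\alpha$ of (iv).
- The Gibbs–Thomson law there is (v) written out. Use $S:\nabla(\nabla u\,B)=S:(\nabla^2u\,B)+(\nabla u^TS):\nabla B$ and the symmetry of $\partial_{jk}u_i\,\partial_{lk}u_i$ in $(j,l)$.
- The second potential $v$ there is now $w$ minus its spatial mean.
- By (vi), $\|\nabla w\|_{L^2}^2=\frac12\|\partial_t\chi\|_{-1}^2+\frac12\|\nabla w\|_{L^2}^2$. So (viii) is the sharp inequality stated there.

**Tools.** Besides basic functional analysis and Sobolev space theory, we use the following textbook facts.

- **(T1)** $BV(\Omega)$ embeds compactly in $L^1$, and total variation is $L^1$-lower semicontinuous. For $\chi\in BV(\Omega;\{0,1\})$ and $A=\{\chi=1\}$, one has $D1_A=D\chi+\chi\, n\,\mathcal H^{d-1}\llcorner\partial\Omega$ in $\mathbb R^d$ [AFP, Ch. 3].
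- **(T2)** For a bounded set $A$ of finite perimeter, a diffeomorphism $\Phi$ of $\mathbb R^d$ maps $\partial^*A$ onto $\partial^*\Phi(A)$ up to $\mathcal H^{d-1}$-null sets, and the area formula holds on $\partial^*A$ [Ma, Chs. 11, 17].
- **(T3)** Every oriented varifold disintegrates as $|\mu|\otimes(\mu_x)$ with probability measures $\mu_x$ [AFP, Theorem 2.28]. The dual of the separable space $L^1(0,T;C(Z))$ is the space $L^\infty_{w^*}(0,T;M(Z))$ of bounded, weakly-* measurable families of measures [FL, Ch. 2].

## 3. One step with an arbitrary penalty

Let $m_0=\int\chi_0$, and define
$$\mathcal M=\Big\{\chi\in BV(\Omega;\{0,1\}):\int\chi=m_0\Big\},\qquad \mathcal K=\{z\in\mathcal M\times X:F(z)\le F_0\}.$$
By (T1),
$$|\mu[\chi]|(\overline\Omega)=c_0(1-\beta)|D\chi|(\Omega)+c_0\beta\,|D1_A|(\mathbb R^d).$$
Hence $F$ is lower semicontinuous under $L^1\times H^1$ convergence. By Korn's inequality, $\mathcal K$ is bounded in $BV\times H^2$. Therefore **$\mathcal K$ is compact in $L^1\times H^1$.**

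A *deformation* is a family of diffeomorphisms $\Phi_r$ of $\mathbb R^d$, for small $|r|$, such that $\Phi_0=\mathrm{id}$, $\Phi_r(\Omega)=\Omega$, and $r\mapsto\Phi_r$ is a $C^1$ curve in $C^2_{\rm loc}$. Its velocity is $B_r=(\partial_r\Phi_r)\circ\Phi_r^{-1}$. For example, extend $B\in\mathcal B$ to a compactly supported $C^2$ field and take its flow.

**Lemma 2.** *Let $\chi\in BV(\Omega;\{0,1\})$ and $u\in H^2$, and let $\Phi_r$ be a deformation with $B_0=B$. Put $\chi^r=\chi\circ\Phi_r^{-1}$ and $u^r=u\circ\Phi_r^{-1}$. At $r=0$, the curve $(\chi^r,u^r)$ is differentiable in $H^{-1}_{(0)}\times H^1$, and*
$$\Big\langle\frac{d\chi^r}{dr},\zeta\Big\rangle=\int\chi\operatorname{div}(\zeta B),\qquad \frac{du^r}{dr}=-\nabla u\,B,\qquad \frac d{dr}F(\chi^r,u^r)=\delta\mu[\chi](B)+R(\chi,u,0;B).$$

*Proof.* For smooth $\zeta$ and $u$, a change of variables and the chain rule give
$$\int(\chi^r-\chi)\zeta=\int_0^r\!\!\int\chi^\rho\operatorname{div}(\zeta B_\rho)\,dx\,d\rho,\qquad u^r-u=-\int_0^r\nabla u^\rho B_\rho\,d\rho .$$
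By density these identities hold for $\zeta\in H^1$ and $u\in H^2$. The map $\rho\mapsto(\chi^\rho,u^\rho,B_\rho)$ is continuous into $L^2\times H^2\times C^1(\overline\Omega)$. This proves the first two formulas.

By (T1), $\mu[\chi]$ is the varifold of $\partial^*A$, with weight $c_0$ in $\Omega$ and $c_0\beta$ on $\partial\Omega$. The deformation preserves this weight. Its Jacobian on a hyperplane with unit normal $s$ is $1+r(I-s\otimes s):\nabla B+o(r)$, uniformly on $Z$. By (T2), the surface energy has derivative $\delta\mu[\chi](B)$.

For the bulk energy, differentiate $u=u^r\circ\Phi_r$ twice in $x$, and use $\Phi_r=\mathrm{id}+rB+o(r)$ in $C^2(\overline\Omega)$. This gives, in $L^2$,
$$(\nabla u^r)\circ\Phi_r=\nabla u-r\,\nabla u\nabla B+o(r),\qquad(\nabla^2u^r)\circ\Phi_r=\nabla^2u-rN+o(r).$$
Also $\det\nabla\Phi_r=1+r\operatorname{div}B+o(r)$ uniformly. Changing variables by $\Phi_r$ shows that the bulk energy has derivative $R(\chi,u,0;B)$. ∎

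The next lemma says that every increasing penalty produces an exact implicit Euler step.

**Lemma 3.** *Let $\psi\in C^1([0,\infty))$ with $\psi'>0$, let $z^-=(\chi^-,u^-)\in\mathcal K$, and set*
$$q(\chi,u)=\|\chi-\chi^-\|_{-1}^2+\|u-u^-\|_{\chi^-}^2 .$$
*Then $F+\psi\circ q$ attains its minimum on $\mathcal M\times X$. For any minimizer $z=(\chi,u)$, write $q=q(z)$ and define*
$$\tau=\frac1{2\psi'(q)},\qquad S=\mathbb C_\nu(\chi^-)\,e\Big(\frac{u-u^-}{\tau}\Big).$$
*Then*
$$F(z)+\psi(q)\le F(z^-)+\psi(0),\tag{1}$$
*so $F(z)\le F(z^-)$ and $z\in\mathcal K$. Moreover, there is $w\in H^1(\Omega)$ such that*
$$\Delta_Nw=\frac{\chi-\chi^-}\tau,\qquad\|w\|_{H^1}\le C\Big(1+\frac{\sqrt q}\tau\Big),\tag{2}$$
$$\int\big[(S+\sigma):e(\varphi)+\nabla^2u:\nabla^2\varphi\big]=0\qquad\text{for all }\varphi\in H^2,\tag{3}$$
$$\delta\mu[\chi](B)+R(\chi,u,S;B)=\int\chi\operatorname{div}(wB)\qquad\text{for all }B\in\mathcal B.\tag{4}$$
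*The constant $C$ does not depend on $\psi$ or $z^-$.*

*Proof.* The functional is lower semicontinuous on the compact set $\mathcal K$, and outside $\mathcal K$ it exceeds its value at $z^-$. So a minimizer exists. Comparison with $z^-$ gives (1).

Adding an infinitesimal rigid motion to $u$ changes neither $F$ nor $q$. Thus $z$ also minimizes over $\mathcal M\times H^2$. Along any curve through $z$ in this set on which $F$ and $q$ are differentiable at $z$, the chain rule gives
$$\frac{dF}{dr}+\frac1{2\tau}\frac{dq}{dr}=0 .$$
The curve $(\chi,u+r\varphi)$ yields (3).

Let $v\in H^1_{(0)}$ solve $\Delta_Nv=(\chi-\chi^-)/\tau$. By Lemma 2, the linear functional
$$L(B)=\delta\mu[\chi](B)+R(\chi,u,S;B)-\int\chi\operatorname{div}(vB)$$
vanishes on the initial velocity of every deformation with $\int\chi^r\equiv m_0$. If $m_0\in\{0,|\Omega|\}$, all deformations have this property, and we take $w=v=0$.

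Suppose $0<m_0<|\Omega|$. Then no indicator occurring in $\mathcal K$ is constant. Since $\Omega$ is connected, the open sets
$$\Big\{(\tilde\chi,\tilde u):\int\tilde\chi\operatorname{div}\xi>1\Big\},\qquad\xi\in C_c^\infty(\Omega;\mathbb R^d),$$
cover $\mathcal K$. Take a finite subcover. Rescaling one of its fields gives $\xi$ with $\int\chi\operatorname{div}\xi=1$ and $\|\xi\|_{C^2}\le C(\mathcal K)$.

Given $B\in\mathcal B$, let $\Theta_r$ and $\Xi_\gamma$ be the flows of $B$ and $\xi$. The volume $\int\chi\det\nabla(\Xi_\gamma\circ\Theta_r)$ is a $C^1$ function of $(r,\gamma)$, with gradient $(\int\chi\operatorname{div}B,\,1)$ at the origin. The implicit function theorem gives a deformation $\Xi_{\gamma(r)}\circ\Theta_r$ that preserves this volume and has initial velocity $B-(\int\chi\operatorname{div}B)\,\xi$. Hence
$$L(B)=L(\xi)\int\chi\operatorname{div}B .$$
This is (4) with $w=v+L(\xi)$. Finally, $z\in\mathcal K$ implies
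$$|L(\xi)|\le C\big(1+\|S\|_{L^2}+\|\nabla v\|_{L^2}\big)\le C\big(1+\sqrt q/\tau\big),$$
which gives (2). ∎

## 4. The penalty

For $0<\varepsilon<1$, choose
$$p=1+\varepsilon,\qquad\kappa=\varepsilon^{3/\varepsilon},\qquad\psi(q)=\frac{(q+\kappa)^{p/2}}{p\,\varepsilon}.$$
Start from $z_0=(\chi_0,u_0)$ and apply Lemma 3 repeatedly, with $z^-=z_{k-1}$. This produces $z_k,q_k,\tau_k,S_k,w_k$ for all $k\ge1$.

**Lemma 4.** *For all sufficiently small $\varepsilon$, we have $\sum_k\tau_k=\infty$, and for every $k$,*
$$\tau_k\le\varepsilon,\qquad F(z_k)+\frac1p\,\frac{q_k}{\tau_k}\le F(z_{k-1})+\varepsilon\tau_k .\tag{5}$$

*Proof.* By definition,
$$\tau_k=\varepsilon(q_k+\kappa)^{1-p/2}\ge\tau_*:=\varepsilon\kappa^{1-p/2}>0,$$
so the sum diverges. Since $\kappa^{p-1}=\varepsilon^3$,
$$\psi(q_k)=\frac{q_k+\kappa}{p\,\tau_k},\qquad\psi(0)\le\frac{\kappa^{p/2}}\varepsilon=\varepsilon\tau_*\le\varepsilon\tau_k .$$
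Inserting these in (1) gives the energy inequality. Inequality (1) also gives $(q_k+\kappa)^{p/2}\le2\varepsilon F_0+\kappa^{p/2}$, which is at most $1$ for small $\varepsilon$. Hence $\tau_k\le\varepsilon$. ∎

## 5. Proof of Theorem 1

Let $t_k=\tau_1+\dots+\tau_k$ and $t_0=0$. On $(t_{k-1},t_k]$, put
$$z_\varepsilon=(\chi_\varepsilon,u_\varepsilon)=z_k,\quad z_\varepsilon^-=(\chi_\varepsilon^-,u^-_\varepsilon)=z_{k-1},\quad w_\varepsilon=w_k,\quad S_\varepsilon=S_k,\quad E_\varepsilon=F(z_k).$$
Write $\sigma_\varepsilon$ for the elastic stress of $z_\varepsilon$. Let $\hat z_\varepsilon=(\hat\chi_\varepsilon,\hat u_\varepsilon)$ and $\hat E_\varepsilon$ be the piecewise affine functions with values $z_k$ and $F(z_k)$ at $t_k$. Then
$$\partial_t\hat\chi_\varepsilon=\Delta_Nw_\varepsilon,\qquad S_\varepsilon=\mathbb C_\nu(\chi_\varepsilon^-)\,e(\partial_t\hat u_\varepsilon).\tag{6}$$
Dividing the energy inequality in (5) by $\tau_k$ gives
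$$\hat E_\varepsilon'+\frac1p\,\mathcal D_\varepsilon\le\varepsilon,\qquad\text{where }\ \mathcal D_\varepsilon:=\frac{q_k}{\tau_k^2}=\|\nabla w_\varepsilon\|_{L^2}^2+\|\partial_t\hat u_\varepsilon\|^2_{\chi_\varepsilon^-}.\tag{7}$$
In particular, $\int_0^{T+1}\mathcal D_\varepsilon\,dt\le C$. We write $Q=(0,T)\times\Omega$ and let $\varepsilon\to0$ along subsequences, without relabelling.

### Step 1. Compactness and the linear equations

Let $Y=H^{-1}_{(0)}\times H^1_\perp$. By (6) and (7), the curves $\hat z_\varepsilon$ are bounded in $H^1(0,T+1;Y)$, so they are uniformly $\frac12$-Hölder. Their values lie in a bounded subset of $L^2\times X$, whose image in $Y$ is relatively compact. By Arzelà–Ascoli,
$$\hat z_\varepsilon\to z=(\chi,u)\quad\text{in }C([0,T];Y)\text{ and weakly in }H^1(0,T;Y).$$

Since $\tau_k\le\varepsilon$, both $z_\varepsilon$ and $z_\varepsilon^-$ stay within $C\sqrt\varepsilon$ of $\hat z_\varepsilon$ in $Y$. The natural map $\mathcal K\to Y$ is continuous, and it is injective because the mass is fixed. As $\mathcal K$ is compact, this map is a homeomorphism onto a compact set. Therefore $z\in C([0,T];\mathcal K)$, and
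$$z_\varepsilon,\ z_\varepsilon^-\to z\quad\text{in }L^1\times H^1,\text{ uniformly in }t.$$
This proves (i), (ii) and conservation of mass. Using (2), we may also assume
$$\chi_\varepsilon,\chi_\varepsilon^-\to\chi\ \text{ a.e. in }Q,\qquad u_\varepsilon\rightharpoonup u\ \text{ in }L^2(0,T;H^2),\qquad w_\varepsilon\rightharpoonup w\ \text{ in }L^2(0,T;H^1).$$

Multiplication by a uniformly bounded, a.e. convergent sequence preserves both weak and strong convergence in $L^2(Q)$. Hence, in $L^2(Q)$,
$$\sigma_\varepsilon\to\sigma,\qquad S_\varepsilon\rightharpoonup S,\qquad\mathbb C_\nu(\chi_\varepsilon^-)^{1/2}e(\partial_t\hat u_\varepsilon)\rightharpoonup\mathbb C_\nu(\chi)^{1/2}e(\partial_tu).\tag{8}$$
Passing to the limit in (6) and in the time integral of (3) proves (vi) and (vii).

Now take $\varphi=u_\varepsilon(t)-u(t)$ in (3) and integrate in time:
$$\int_Q|\nabla^2(u_\varepsilon-u)|^2=-\int_Q(S_\varepsilon+\sigma_\varepsilon):e(u_\varepsilon-u)-\int_Q\nabla^2u:\nabla^2(u_\varepsilon-u).$$
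Both terms on the right tend to zero. Thus
$$u_\varepsilon\to u\quad\text{strongly in }L^2(0,T;H^2).\tag{9}$$

### Step 2. The varifolds

The masses of $V[\chi_\varepsilon(t)]$ are at most $F_0/c_0$. By (T3) and Banach–Alaoglu,
$$V[\chi_\varepsilon]\overset{*}{\rightharpoonup}\mu^\Omega\ \text{ in }L^\infty_{w^*}(0,T;M(Z)),\qquad\chi_\varepsilon|_{\partial\Omega}\overset{*}{\rightharpoonup}g\ \text{ in }L^\infty((0,T)\times\partial\Omega).$$
Here and in Step 3, we pass to the limit for a fixed spatial test function after integrating against an arbitrary bounded function of time. The spaces of test functions are separable, so the exceptional set of times can be chosen independently of the test function.

In particular, $\mu_t^\Omega\ge0$ and $0\le g_t\le1$ for a.e. $t$. Setting $\mu_t=c_0\mu_t^\Omega+c_0\beta\,U[g_t]$ gives (iii) and (ix).

By (T1), every $\xi\in C^1(\overline\Omega;\mathbb R^d)$ satisfies
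$$\int_Z\xi\cdot s\,dV[\chi_\varepsilon]+\int_{\partial\Omega}\chi_\varepsilon\,\xi\cdot n=-\int\chi_\varepsilon\operatorname{div}\xi .$$
Pass to the limit, and apply (T1) to $\chi(t)$ on the right. This gives the identity in (iv). In terms of the barycentre $\bar s_t(x)=\int_{\mathbb S^{d-1}}s\,d\mu^\Omega_{t,x}$, it reads
$$\bar s_t\,|\mu_t^\Omega|=D\chi(t)+(\chi(t)-g_t)\,n\,\mathcal H^{d-1}\llcorner\partial\Omega .\tag{10}$$
Restrict (10) to $\partial\Omega$ and take the scalar product with $n$. Since $|\bar s_t|\le1$, the inequality in (iv) follows.

### Step 3. The Gibbs–Thomson law

Fix $B\in\mathcal B$. Multiply (4) by $\eta\in L^\infty(0,T)$ and integrate in time. The varifold term converges by Step 2.

By Step 1, including (9), every other term is the integral over $Q$ of a product of three factors. One is a fixed bounded function, one converges strongly in $L^2(Q)$, and one converges at least weakly in $L^2(Q)$. So these terms converge too, and (v) follows.

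### Step 4. The sharp energy inequality

By Step 2 and (9), $E_\varepsilon\rightharpoonup E$ in $L^1(0,T)$. In particular, $E\le F_0$ a.e. Since $F(z_k)$ is nonincreasing,
$$\|\hat E_\varepsilon-E_\varepsilon\|_{L^1}\le\varepsilon\sum_k\big(F(z_{k-1})-F(z_k)\big)\le\varepsilon F_0 .$$
Hence $\hat E_\varepsilon\rightharpoonup E$ as well.

Multiply (7) by a Lipschitz function $\eta\ge0$ with $\eta(T)=0$, and integrate by parts:
$$\frac1p\int_0^T\eta\,\mathcal D_\varepsilon\,dt\le\eta(0)F_0+\int_0^T\eta'\hat E_\varepsilon\,dt+\varepsilon\int_0^T\eta\,dt .$$
Use $p\to1$, the weak convergence of $\nabla w_\varepsilon$, the last limit in (8), and weak lower semicontinuity of the $L^2(Q)$ norm. We obtain
$$\int_0^T\eta\,\Big(\|\nabla w\|_{L^2}^2+\|\partial_tu\|_\chi^2\Big)dt\le\eta(0)F_0+\int_0^T\eta'E\,dt .$$

Let $0<a<b<T$ be Lebesgue points of $E$. Take $\eta$ equal to $1$ on $[a,b]$, equal to $0$ outside $[a-h,b+h]$, and affine in between. Letting $h\to0$ gives (viii). For $a=0$, take $\eta=1$ on $[0,b]$ and argue in the same way. This proves Theorem 1. ∎

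## 6. BV solutions

**Corollary 5.** *Suppose that, along the sequence used above,*
$$\liminf_{\varepsilon\to0}\int_0^T|D\chi_\varepsilon(t)|(\Omega)\,dt\le\int_0^T|D\chi(t)|(\Omega)\,dt .$$
*Then $\mu_t=\mu[\chi(t)]$ for a.e. $t$. Thus (v) is the $BV$ form of the Gibbs–Thomson law, and (viii) holds with $E=F(\chi,u)$.*

*Proof.* Taking total variations in (10) gives
$$|D\chi(t)|(\Omega)+\int_{\partial\Omega}|\chi(t)-g_t|=\int_{\overline\Omega}|\bar s_t|\,d|\mu_t^\Omega|\le|\mu_t^\Omega|(\overline\Omega).$$
By hypothesis, the time integral of the right side is at most $\int_0^T|D\chi(t)|(\Omega)\,dt$. Hence, for a.e. $t$, we have $g_t=\chi(t)$ on $\partial\Omega$ and $|\bar s_t|=1$ at $|\mu_t^\Omega|$-a.e. point. A probability measure on the sphere with a unit barycentre is a Dirac mass. So (10) gives $\mu_t^\Omega=V[\chi(t)]$. ∎

The conditional result [AGH, Theorem 1.10] concerns $\alpha=\pi/2$. It imposes this hypothesis on the classical scheme and asserts the energy inequality with half the dissipation. As in its proof, its potential is understood to include the volume multiplier and to be measured by $\|\nabla w\|_{L^2}$.

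Our argument covers that result too. The classical scheme is Lemma 3 with $\psi(q)=q/(2\varepsilon)$. Then $\tau_k=\varepsilon$, and (1) gives (5) with $p=2$. Using $\chi_\varepsilon^-$ instead of $\chi_\varepsilon$ in the hypothesis changes the integral only by $O(\varepsilon)$. Pass first to a subsequence realizing the lower limit. Section 5 uses $p\to1$ only in Step 4, so it and Corollary 5 apply with the factor $\frac12$ in front of the integral in (viii).
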